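\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Sharp remainder for fractional Laplace operators]{The sharp remainder in the integral representation of fractional Laplace-Beltrami operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete riemannian manifold with Ricci curvature bounded below, the kernel of the fractional Laplace-Beltrami operator is the kernel of the model space plus a nonnegative remainder. We bound this remainder pointwise, from above and from below, by the same integral of the volume deficit of geodesic balls, and we compute its mass exactly. If the Ricci curvature is nonnegative the two bounds match at all distances up to dimensional constants. In general they match below the curvature scale, up to a bounded term. Neither compactness nor a bound on the injectivity radius or on the volume is assumed. The main step is a uniform estimate, linear in the volume deficit, for the Poisson replacement of the squared distance.
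\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Many pointwise inequalities for the fractional laplacian in $\mathbb{R}^n$, such as those of \cite{CC, CV}, are read off from the formula
\[(-\Delta)^sf(x)=c_{n,s}\,\PV\int_{\mathbb{R}^n}\frac{f(x)-f(y)}{|x-y|^{n+2s}}\,dy,\qquad 0<s<1.\]
In order to carry such arguments to curved spaces, Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{ACM} showed that on a closed manifold
\begin{equation}\label{ACM}
(-\Delta_g)^sf(x)=\PV\int_M\frac{f(x)-f(y)}{d(x,y)^{n+2s}}\big(c_{n,s}+O(d(x,y))\big)\,dy+O(\|f\|_{H^{-N}}),
\end{equation}
where $dy$ is the riemannian volume. They also gave a version with error $O(\|f\|_\infty)$ when the Ricci curvature and the injectivity radius are bounded below. Their proofs use parametrices, so the constants involve many derivatives of the metric.

It is now well understood that the additive error disappears if one uses the kernel subordinated to the heat kernel; see Caselli, Florit-Simon and Serra \cite{CFS} for closed manifolds and \cite{CG, CH} for stochastically complete ones. The question becomes how far that kernel is from an explicit function of the distance. By \cite[Theorem 2.13]{CFS} the relative error is $O(d(x,y))$, uniformly, in any chart where the metric and its derivatives are under control. In this paper we determine the size of the error assuming only a lower bound on the Ricci curvature. It is governed by the volume of balls.

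\subsection{The representation formula}

Throughout, $(M,g)$ is a complete connected manifold without boundary, compact or not, of dimension $n\geq2$, with
\[\Ric\geq-(n-1)\kappa g,\qquad \kappa\geq0,\qquad R:=\kappa^{-1/2}\in(0,\infty].\]
Let $H_t(x,y)$ be its heat kernel and $V(x,r)$ the volume of the ball $B(x,r)$. Let $h_t(r)$ and $V_\kappa(r)$ be the same objects in the simply connected space of curvature $-\kappa$. With $\gamma_s=s/\Gamma(1-s)$, the kernel of the fractional laplacian of that space is
\[K_{s,\kappa}(r)=\gamma_s\int_0^\infty h_t(r)\frac{dt}{t^{1+s}}.\]
In particular $K_{s,0}(r)=c_{n,s}r^{-n-2s}$. We measure the volume deficit by
\[\delta(x,r)=1-\frac{V(x,r)}{V_\kappa(r)},\qquad D(x,r)=\frac1{V(x,r)}-\frac1{V_\kappa(r)}=\frac{\delta(x,r)}{V(x,r)}.\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$. Our main result reads as follows.

\begin{theorem}\label{main}
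Let $s\in(0,1)$. There is a symmetric kernel $k_s\geq0$ such that
\begin{equation}\label{rep}
(-\Delta_g)^sf(x)=\PV\int_M\big(f(x)-f(y)\big)\big(K_{s,\kappa}(d(x,y))+k_s(x,y)\big)\,dy
\end{equation}
for all $f\in C_c^\infty(M)$ and $x\in M$, and such that for $0<d(x,y)\leq R$
\begin{equation}\label{two}
c\int_{d(x,y)}^R\frac{D(x,r)}{r^{1+2s}}\,dr\leq\frac{k_s(x,y)}{\gamma_s}\leq C\int_{d(x,y)}^R\frac{D(x,r)}{r^{1+2s}}\,dr+\frac{C\kappa^s}{s\,V(x,R)}.
\end{equation}
In particular, if $\Ric\geq0$ and $\omega_n$ is the volume of the euclidean unit ball, then
\[k_s(x,y)\asymp\gamma_s\int_{d(x,y)}^\infty\Big(\frac1{V(x,r)}-\frac1{\omega_nr^n}\Big)\frac{dr}{r^{1+2s}}\qquad\text{for all }x\neq y,\]
with constants depending only on $n$.
\end{theorem}

The small time expansion of $h_t$ (see \cite{Ch}) gives
\begin{equation}\label{model}
K_{s,\kappa}(r)=c_{n,s}r^{-n-2s}\big(1+O_{n,s}(\kappa r^2)\big),\qquad r\leq R.
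\end{equation}
On a fixed closed manifold $\delta(x,r)=O(r^2)$, so we recover \eqref{ACM} with $O(d^2)$ in place of $O(d)$ and no additive error. The point of \eqref{two} is that it is uniform over all manifolds with the given Ricci bound, and that it is matched from below on each of them. It will follow from an estimate for the heat kernel.

\begin{proposition}\label{heat}
Let $d=d(x,y)$ and suppose that $\rho:=\max(d,\sqrt t)\leq R$. Then
\[0\leq H_t(x,y)-h_t(d)\leq C\int_\rho^\infty e^{-cr^2/t}D(x,r)\frac{dr}r.\]
If moreover $d\leq\sqrt t$, then $H_t(x,y)-h_t(d)\geq cD(x,\sqrt t)$.
\end{proposition}

The inequality $H_t\geq h_t(d)$, valid for all $t>0$, is due to Cheeger and Yau \cite{CY}. When the deficit is not small, our upper bound is contained in that of Li and Yau \cite{LY}. For $\Ric\geq0$ and almost maximal volume growth, Li, Tam and Wang \cite{LTW} and Carron and Tewodrose \cite{CT} proved upper bounds which approach the euclidean kernel as the deficit tends to zero. To our knowledge the linear rate, which is the optimal one, is new, and most of the paper is devoted to it. The lower bound is much easier. It is close to recent work of Huang, Luo and Zhou \cite{HLZ}, who write the excess of the Green function as a potential and bound the volume deficit by its value at the pole.

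The mass of the remainder can be computed exactly.

\begin{theorem}\label{mass}
For every $x\in M$ and $s\in(0,1)$,
\[\int_Mk_s(x,y)\,dy=\int_0^\infty\big(V_\kappa(r)-V(x,r)\big)|K_{s,\kappa}'(r)|\,dr<\infty.\]
\end{theorem}

Together the two theorems tell us what holds uniformly under the hypotheses of the noncompact theorem of \cite{ACM}. The operator $\sqrt{-\Delta_g}$ turns out to be the endpoint.

\begin{corollary}\label{inj}
Suppose that $\Ric\geq-(n-1)g$ and that the injectivity radius is at least $1$. Then, with constants depending only on $n$ and $s$, the kernel in \eqref{rep} equals $c_{n,s}d^{-n-2s}(1+O(d))$ for $d=d(x,y)\leq1$, and if $s\leq\frac12$ then
\begin{equation}\label{pure}
(-\Delta_g)^sf(x)=c_{n,s}\,\PV\int_{B(x,1)}\frac{f(x)-f(y)}{d(x,y)^{n+2s}}\,dy+O(\|f\|_\infty).
\end{equation}
With such constants, $O(d)$ cannot be replaced by $o(d)$, and \eqref{pure} is false for every $s>\frac12$.
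\end{corollary}

We prove \eqref{rep} and Theorem \ref{mass} first, since they need only classical comparison theorems. Section \ref{poisson} contains the main estimate. In Section \ref{point} we deduce Proposition \ref{heat}, the bounds \eqref{two} and the corollary.

\section{\textbf{Proof of Theorem \ref{mass}: the mass of the remainder}}

Let $\operatorname{sn}(r)=\kappa^{-1/2}\sinh(\sqrt\kappa r)$, understood as $r$ if $\kappa=0$. Put $J_\kappa=\operatorname{sn}^{n-1}$ and $A_\kappa=V_\kappa'=n\omega_nJ_\kappa$. In polar coordinates about $x$ the volume is $J_x(r,\xi)\,dr\,d\xi$, where we set $J_x=0$ beyond the cut locus. By the Bishop-Gromov theorem the function
\[a(x,r)=\fint_{\mathbb{S}^{n-1}}\frac{J_x(r,\xi)}{J_\kappa(r)}\,d\xi\]
is nonincreasing in $r$, $J_x\leq J_\kappa$, and $\delta(x,r)$ is nondecreasing in $r$. We also recall that $\int_MH_t(x,y)\,dy=1$ and that, for $t\leq R^2$ (see \cite{LY, Li, SC}),
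\begin{equation}\label{LY}
H_t(x,y)+\sqrt t\,|\nabla_yH_t(x,y)|\leq\frac{Ce^{-cd(x,y)^2/t}}{V(x,\sqrt t)},\qquad H_t(x,y)\geq\frac{ce^{-Cd(x,y)^2/t}}{V(x,\sqrt t)}.
\end{equation}

Define
\begin{equation}\label{defk}
k_s(x,y)=\gamma_s\int_0^\infty\big(H_t(x,y)-h_t(d(x,y))\big)\frac{dt}{t^{1+s}}.
\end{equation}
The integrand is nonnegative by \cite{CY}. Each heat kernel has mass one on its own space, so
\[\int_M\big(H_t(x,y)-h_t(d(x,y))\big)\,dy=\int_0^\infty h_t(r)(1-a(x,r))A_\kappa(r)\,dr.\]
Tonelli's theorem then gives
\begin{equation}\label{mass2}
\int_Mk_s(x,y)\,dy=\int_0^\infty K_{s,\kappa}(r)(1-a(x,r))A_\kappa(r)\,dr.
\end{equation}
This converges at $0$ by \eqref{model}, since $1-a(x,r)=O(r^2)$ for fixed $x$. It converges at infinity since $\int_1^\infty h_tA_\kappa\,dr$ is at most one, and is exponentially small as $t\to0$. As $K_{s,\kappa}(r)=\int_r^\infty|K'_{s,\kappa}|$, Theorem \ref{mass} follows from \eqref{mass2}.

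To obtain \eqref{rep} we start from
\[(-\Delta_g)^sf(x)=\gamma_s\int_0^\infty\int_M(f(x)-f(y))H_t(x,y)\,dy\,\frac{dt}{t^{1+s}}\]
and write $H_t=h_t+(H_t-h_t)$. By what we have just seen, Fubini's theorem applies to $H_t-h_t$, and to $h_t$ outside $B(x,\epsilon)$. Inside that ball the linear part of $f$ in normal coordinates cancels against the radial function $h_t$. What remains is $O_{f,x}(\int_0^\epsilon r^{n+1}K_{s,\kappa}(r)\,dr)$, which tends to zero with $\epsilon$. \qed

\section{\textbf{The Poisson replacement}}\label{poisson}

We shall use the following standard facts on balls $B$ of radius $r\leq20R$. The volume is doubling. The $L^1$ and $L^2$ Poincar\'e inequalities hold on $B$ with constant $Cr$, and for some $\alpha=\alpha(n)>1$
\[\Big(\fint_B|u-u_B|^{2\alpha}\Big)^{1/\alpha}\leq Cr^2\fint_B|\nabla u|^2,\]
where $u_B$ is the mean of $u$ \cite{Bu, HK, SC}. There is a smooth cut off $0\leq\zeta\leq1$, supported in $B$ and equal to one on $\frac12B$, with $r|\nabla\zeta|+r^2|\Delta\zeta|\leq C$ \cite{ChC}. Finally, the mean value inequality for subsolutions holds \cite{Li, SC}. If
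\[L:=\Delta-n\kappa\]
and $Lu$ is constant on $B$, this inequality and Bochner's formula give
\begin{equation}\label{interior}
\sup_{\frac12B}\big(|u|+r|\nabla u|\big)\leq C\fint_B|u|+Cr^2|Lu|.
\end{equation}

\subsection{The defect in the laplacian comparison}

Let $\Phi(r)=2\int_0^r\operatorname{sn}$, so that $\Phi(r)=r^2$ when $\kappa=0$. In general $\Phi''=2+\kappa\Phi$ and $(\Phi')^2=4\Phi+\kappa\Phi^2$. Write $d_p=d(p,\cdot)$. The laplacian comparison theorem says that the distribution
\[\mu_p=2n-L\big(\Phi(d_p)\big)\]
is a nonnegative Radon measure.

\begin{lemma}\label{mu}
For all $p\in M$ and $r>0$,
\[c\,\delta(p,r)\leq\int_{B(p,r)}d_p^{-n}\,d\mu_p\leq Ce^{n\sqrt\kappa r}\delta(p,2r).\]
\end{lemma}

\begin{proof}
Since $(\Phi'A_\kappa)'=n\Phi''A_\kappa$, for a test function $\eta$ on $(0,\infty)$ we have
\[\int\eta(d_p)\,d\mu_p=\int_0^\infty(n\Phi''\eta+\Phi'\eta')\,aA_\kappa\,dr=\int_0^\infty(\eta\Phi'A_\kappa)'a\,dr.\]
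Thus the image of $\mu_p$ under $d_p$ is $2n\omega_n\operatorname{sn}^n\,(-da)$; there is no atom at $p$, near which $\mu_p$ is smooth. Taking $a$ left continuous we get
\[\int_{B(p,r)}\operatorname{sn}(d_p)^{-n}\,d\mu_p=2n\omega_n(1-a(p,r)).\]
Now $\delta(p,r)$ is the mean of the nondecreasing function $1-a$ on $(0,r)$ with weight $A_\kappa$. Hence $\delta(p,r)\leq1-a(p,r)\leq2\delta(p,2r)$. To finish, use $r\leq\operatorname{sn}(r)\leq re^{\sqrt\kappa r}$.
\end{proof}

The deficit passes to nearby centers with no loss in the exponent. Versions of the next lemma, and of the integral estimates in Lemma \ref{replace} below, also appear in the recent preprint \cite{P1}.

\begin{lemma}\label{center}
If $r'=r+d(p,x)$, then $V_\kappa(r)-V(p,r)\leq V_\kappa(r')-V(x,r')$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a unit speed minimizing geodesic from $p$ to $x$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\epsilon]$ and to $0$ on $[0,\infty)$. Put
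\[F(t)=\int_0^\infty\chi(\tau-r-t)A_\kappa(\tau)\,d\tau-\int_M\chi\big(d(\sigma(t),z)-r-t\big)\,dz.\]
If $z=\exp_{\sigma(t)}(\tau\xi)$ lies before the cut locus, then $\partial_td(\sigma(t),z)=-\langle\sigma',\xi\rangle$. Dominated convergence and $\int\xi\,d\xi=0$ give
\[F'(t)=\int_0^\infty\!\!\int_{\mathbb{S}^{n-1}}|\chi'(\tau-r-t)|\,(1+\langle\sigma',\xi\rangle)\big(J_\kappa(\tau)-J_{\sigma(t)}(\tau,\xi)\big)\,d\xi\,d\tau\geq0.\]
Now let $\epsilon\to0$.
\end{proof}

For a measure $\nu\geq0$ we set $W_\nu(p,r)=\sum_{j\geq0}(2^{-j}r)^{2-n}\nu(B(p,2^{-j}r))$. The following estimate is classical.

\begin{lemma}\label{pot}
Let $r\leq R$, $\delta(p,r)\leq\frac12$ and $0\leq\lambda\leq n\kappa$. If $u$ is Lipschitz on $B=B(p,r)$ and $(-\Delta+\lambda)u=\nu\geq0$ there, then
\[c\,W_\nu(p,r/2)-C\fint_B|u|\leq u(p)\leq CW_\nu(p,r)+C\fint_B|u|.\]
\end{lemma}

\begin{proof}
Scale so that $r=1$ and let $G=\int_0^1e^{-\lambda t}H_t(p,\cdot)\,dt$. Test the equation with $\zeta G$, first with the time integral starting at $\epsilon$ and then letting $\epsilon\to0$. We find
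\[u(p)=\int\zeta G\,d\nu+\int u\,\big(e^{-\lambda}\zeta H_1(p,\cdot)+G\Delta\zeta+2\langle\nabla G,\nabla\zeta\rangle\big).\]
By \eqref{LY} the last bracket is bounded by $C$, and on $B$ the function $G$ is comparable to $\sum_{j\geq0:\,2^{-j}>d_p}2^{j(n-2)}$.
\end{proof}

\subsection{Integral estimates}

Consider the nonnegative quadratic form
\[Q(u)=\Big|\nabla^2u-\frac{\Delta u}{n}g\Big|^2+\Ric(\nabla u,\nabla u)+(n-1)\kappa|\nabla u|^2\]
and the energy $\cE(u;p,\rho)=\rho^{2-n}\int_{B(p,\rho)}Q(u)$. If $Lu=2n\lambda$ with $\lambda$ constant, Bochner's formula becomes
\begin{equation}\label{bochner}
-\Delta\big(4\lambda u+\kappa u^2-|\nabla u|^2\big)=2Q(u).
\end{equation}
Following Cheeger and Colding \cite{ChC}, we replace $\Phi(d_p)$ by the solution of $L\phi=2n$ with the same boundary values. The error is measured by
\[m(p,\rho)=\rho^{-n}\mu_p(B(p,4\rho)).\]
By Lemma \ref{mu} this quantity is summable over scales:
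\begin{equation}\label{dini}
\sum_{j\geq0}m(p,2^{-j}\rho)\leq C\delta(p,8\rho),\qquad\rho\leq R.
\end{equation}

\begin{lemma}\label{replace}
Let $\rho\leq R$, $\delta(p,8\rho)\leq\frac12$ and $m=m(p,\rho)$. There is a unique $w=w_{p,\rho}\in H^1_0(B(p,4\rho))$ with $-Lw=\mu_p$. The function $\phi=\phi_{p,\rho}=\Phi(d_p)-w$ is smooth in $B(p,4\rho)$ and solves $L\phi=2n$. If $v=4\phi+\kappa\phi^2-|\nabla\phi|^2$, then on $B(p,3\rho)$
\begin{gather*}
|\phi|+\rho|\nabla\phi|\leq C\rho^2,\qquad0\leq w\leq Cm^{\frac1{n+1}}\rho^2,\qquad v\geq-Cm\rho^2,\\
\fint_{B(p,3\rho)}\big(w+\rho|\nabla w|+|v|+\rho^2Q(\phi)\big)\leq Cm\rho^2.
\end{gather*}
\end{lemma}

\begin{proof}
Take $\rho=1$; note that $m\leq C$. We have $V(p,8)\geq2V(p,4)\geq c$, so $\|u\|_{2\alpha}\leq C\|\nabla u\|_2$ for $u\in H_0^1(B(p,4))$. Since $\Phi(d_p)$ is Lipschitz, $\mu_p\in H^{-1}(B(p,4))$. Hence $w$ exists, is unique, and is nonnegative.

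We use truncations as in \cite{BG}. Testing with $\min(w,\lambda)$ gives $\int|\nabla\min(w,\lambda)|^2\leq\lambda m$, and therefore $\operatorname{vol}\{w>\lambda\}\leq C(m/\lambda)^\alpha$. Thus $\int w\leq Cm$. The Cauchy-Schwarz inequality on $\{w\leq m\}$ and on the sets $\{2^{j-1}m<w\leq2^jm\}$ gives
\[\int|\nabla w|\leq Cm\sum_{j\geq0}2^{j(1-\alpha)/2}\leq Cm.\]
By \eqref{interior}, $|\phi|+|\nabla\phi|\leq C$ on $B(p,\frac72)$. So $|\nabla w|\leq C$ there, and together with $\int w\leq Cm$ this yields the pointwise bound for $w$. The expression defining $v$ vanishes almost everywhere if $\phi$ is replaced by $\Phi(d_p)$, whence $|v|\leq C(w+|\nabla w|)$ on $B(p,\frac72)$. Finally $-\Delta v=2Q(\phi)\geq0$ by \eqref{bochner}. Testing with cut offs bounds $\int Q(\phi)$, and the mean value inequality bounds $v$ from below.
\end{proof}

Our aim is to raise the exponent $\frac1{n+1}$ to $1$, with the volume deficit in place of $m$. The next lemma says that the energy of a solution of $Lu=0$ decays across scales, up to an error which is the product of the deficit and the size of $u$.

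\begin{lemma}\label{decay}
There are $\epsilon_0\in(0,\frac12)$ and $C_0$, depending only on $n$, with the following property. Let $B=B(p,\rho)$, $\kappa\rho^2\leq\epsilon_0$, and suppose that $\delta(z,8\rho)\leq\delta\leq\epsilon_0$ for all $z\in B$. If $Lu=0$ near $\overline B$, then for every $N\geq1$
\[\sum_{i=1}^N\cE(u;p,2^{-i}\rho)\leq C_0\,\cE(u;p,\rho)+C_N\,\delta\fint_B\big(|\nabla u|^2+\kappa^2\rho^2u^2\big),\]
where $C_N$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
Take $\rho=1$ and write $\phi_z=\phi_{z,1}$. All norms and integrals are over $B$. We first construct $n$ almost linear solutions.

Choose $p_1,\dots,p_n$ independently and uniformly in $B$, and fix $z\in B$ off the cut locus of $p$. Since $J_z\leq J_\kappa$ and $\operatorname{vol}B\geq c$, the random vectors
\[X_i(z)=\nabla\Phi(d_{p_i})(z)-\nabla\Phi(d_p)(z)\]
are bounded by $C$ and their laws have densities bounded by $C$ in $T_zM$. Hence $|\det(X_1,\dots,X_n)(z)|\geq c$ with probability at least $\frac34$. By Fubini's theorem we can fix the $p_i$ so that this inequality holds on three quarters of $B$.

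The function $e=2+\kappa\phi_p$ satisfies $Le=0$, $|e-2|+|\nabla e|\leq C\kappa$ and $\int Q(e)\leq C\kappa^2\delta$. For any $f$ let $f^\circ=f-(f_B/e_B)e$, which has mean zero, and put $\ell_i=(\phi_{p_i}-\phi_p)^\circ$. By Lemma \ref{replace} and \eqref{dini},
\[L\ell_i=0,\qquad|\ell_i|+|\nabla\ell_i|\leq C,\qquad\int Q(\ell_i)\leq C\delta,\qquad\int|\nabla\ell_i-X_i|\leq C\epsilon_0.\]
For $\epsilon_0$ small there is thus a set $S\subset B$ of at least half the volume on which $|\det(\nabla\ell_1,\dots,\nabla\ell_n)|\geq c$.

Let $\tilde u=u^\circ-\sum c_i\ell_i$, with the $c_i$ chosen so that $\int\langle\nabla\tilde u,\nabla\ell_i\rangle=0$ for all $i$. Set $I=\int(|\nabla u|^2+\kappa^2u^2)$. Then
\[\sum c_i^2\leq C\int_S\Big|\sum c_i\nabla\ell_i\Big|^2\leq C\int|\nabla u^\circ|^2\leq CI,\]
and consequently
\begin{equation}\label{err}
\int Q(u-\tilde u)\leq C\delta I.
\end{equation}
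Apply the $L^2$ Poincar\'e inequality to $|\nabla\tilde u|$, and then the $L^1$ inequality to the mean zero functions $\langle\nabla\tilde u,\nabla\ell_i\rangle$, which control $|\nabla\tilde u|$ on $S$. This gives
\[\|\nabla\tilde u\|_2\leq C\|\nabla^2\tilde u\|_2+C\int_S|\nabla\tilde u|\leq C\|\nabla^2\tilde u\|_2+C\|\nabla\tilde u\|_2\sum_i\|\nabla^2\ell_i\|_2.\]
Solutions of $Lf=0$ satisfy $|\nabla^2f|^2\leq Q(f)+n\kappa^2f^2$. Also $\|\tilde u\|_2\leq C\|\nabla\tilde u\|_2$, as $\tilde u$ has mean zero. For $\epsilon_0$ small we may therefore absorb terms and obtain
\[\int\big(\tilde u^2+|\nabla\tilde u|^2\big)\leq C\int Q(\tilde u).\]
Now apply Lemma \ref{pot} to $\kappa\tilde u^2-|\nabla\tilde u|^2$, using \eqref{bochner} and bounding $\tilde u(p)$ by \eqref{interior}. We get $\sum_{i\geq1}\cE(\tilde u;p,2^{-i})\leq C\cE(\tilde u;p,1)$. The lemma follows from this and \eqref{err}, because $Q(f_1+f_2)\leq2Q(f_1)+2Q(f_2)$.
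\end{proof}

\subsection{The uniform estimate}

\begin{theorem}\label{key}
There is $\delta_0=\delta_0(n)>0$ such that, if $r\leq R$ and $\delta(x,16r)\leq\delta_0$, then
\[w_{x,r}(y)+W_{\mu_x}(y,r/2)\leq C\,\delta(x,16r)\,r^2\qquad\text{whenever }d(x,y)\leq r.\]
\end{theorem}

An upper bound for $w$ is an upper bound for the distance, so we need a short curve. We take a gradient line of $\phi$. Its excess length is controlled by the integral of $v$, and $v$ is a sum of energies over all scales, much as in Colding's work on the Green function \cite{Co}. Each scale contributes at most the deficit, which would lose a logarithm. To avoid this loss we compare $\phi$, at every scale, with a combination of the replacements centered at two points \emph{of the curve itself}, and then sum by means of \eqref{dini}. That two almost conical points produce an almost linear function, with an error linear in their defects, is the sharp cone splitting principle of Cheeger, Jiang and Naber \cite{CJN}.

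\begin{proof}
Scale so that $r=1$; then $\kappa\leq1$. Fix any $\delta\in(0,\delta_0]$ with $\delta\geq\delta(x,16)$. By Lemma \ref{center} and \eqref{dini},
\begin{equation}\label{all}
\delta(z,8)+\sum_{j\geq0}m(z,2^{-j})\leq C\delta\qquad\text{for all }z\in B(x,4).
\end{equation}
Let $\phi,w,v$ be the functions of Lemma \ref{replace} with center $x$ and $\rho=1$. By Lemma \ref{pot} it is enough to prove that $w\leq C\delta$ on $B(x,1)$.

A small number $\theta=\theta(n)\in(0,\frac14)$ will be fixed in Step 4. Constants $C_\theta$ may depend on it, and $\delta_0$ is taken small in terms of $n$ and $\theta$. Put $\rho_j=2^{-j}$. Let $j_1$ and $j_2$ be the first integers with $\rho_{j_1}\leq\min(\theta/20,\epsilon_0)$ and $\rho_{j_2}\leq\delta^n$. Then $j_1<j_2\leq C\log(1/\delta)$.

\smallskip
\emph{Step 1: summing over scales.} For $p\in B(x,2)$ let
\[E_j(p)=\cE(\phi;p,\rho_j),\qquad T(p)=\sum_{j>j_2}E_j(p).\]
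Since $\int_{B(x,3)}Q(\phi)\leq C\delta$, we have $E_j\leq C2^{j(n-2)}\delta$. Lemma \ref{pot} and Fubini's theorem give
\begin{equation}\label{vbound}
v(p)\leq C\delta+C\sum_{j\leq j_2}E_j(p)+CT(p),\qquad\int_{B(x,2)}T\leq C\delta\rho_{j_2}^2.
\end{equation}
Suppose that for $j_1\leq j\leq j_2$ we are given functions $\psi_j$ with $L\psi_j=2n$ and $|\psi_j|\leq C$ near $\overline B(p,\rho_j)$. Set
\[\beta_j=\cE(\psi_j;p,\rho_j)+\delta\fint_{B(p,\rho_j)}|\nabla(\phi-\psi_j)|^2+\delta\rho_j^2.\]
Lemma \ref{decay}, applied to $\phi-\psi_j$, yields $\sum_{i=1}^NE_{j+i}\leq4C_0E_j+C_N\beta_j$. Fix $N=N(n)\geq8C_0$ and add these inequalities for $j_1\leq j\leq j_2$. Each $E_j$ with $j_1+N\leq j\leq j_2$ occurs $N$ times on the left, so it can be absorbed. Hence
\begin{equation}\label{sum}
\sum_{j\leq j_2}E_j(p)\leq C_\theta\delta+C\sum_{j=j_1}^{j_2}\beta_j.
\end{equation}
The choice $\psi_j=\phi_{p,\rho_j}$ has $\beta_j\leq C\delta$, and gives the preliminary bound
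\begin{equation}\label{log}
\sum_{j\leq j_2}E_j(p)\leq C_\theta\,\delta\log(1/\delta),\qquad p\in B(x,2).
\end{equation}

\smallskip
\emph{Step 2: the curve.} Let $\theta\leq d(x,y)\leq1$. Since $0\leq w\leq C\delta^{1/(n+1)}$, the set $\{z\in B(x,3):\phi(z)<\Phi(\frac32)\}$ contains $B(y,\delta)$ and has compact closure in $B(x,2)$. It is invariant under the forward flow of $-\nabla\phi$, whose jacobian at time $t$ is at least $e^{-Ct}$ because $|\Delta\phi|\leq C$. Fix $t_0\leq C_\theta$ with $e^{-4t_0}\Phi(2)\leq\frac12\Phi(\theta/2)$. Averaging over initial points and using \eqref{vbound}, we find $y'\in B(y,\delta)$ along whose trajectory
\[\int_0^{t_0}T\,dt\leq C_\theta\,\delta^{-n}\cdot\delta\rho_{j_2}^2\leq C_\theta\,\delta\rho_{j_2}.\]
Along it $\frac d{dt}\phi=-|\nabla\phi|^2\leq-4\phi+v$, and $\int_0^{t_0}v_+\,dt\leq C_\theta\delta\log(1/\delta)$ by \eqref{vbound} and \eqref{log}. So the trajectory, which starts above the level $\phi=\Phi(\theta/2)$, reaches that level at a point $y''$ before time $t_0$.

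Let $\sigma:[0,|\sigma|]\to M$ be the arc from $y'$ to $y''$, parametrized by length. We have $d(x,y'')\leq2\theta/3$, and the speed of the flow is at most $C$. Hence $\theta/4\leq|\sigma|\leq C_\theta$ and $\int_\sigma T\leq C_\theta\delta\rho_{j_2}$. In particular
\begin{equation}\label{arc}
\fint_{\tilde\sigma}v_+\leq C_\theta\,\delta\log(1/\delta)\quad\text{for every subarc $\tilde\sigma$ of length at least }\rho_{j_2}.
\end{equation}
Near $\sigma$ put $b=\Phi^{-1}(\phi)\leq d_x$. On $\sigma$ we have $\theta\leq\Phi'(b)\leq C$ and $|\nabla b|^2=1-v/\Phi'(b)^2$, so $|\nabla b|\geq1-\theta^{-2}v_+$. Therefore
\[d_x(y')-d_x(y'')\leq|\sigma|\leq b(y')-b(y'')+\theta^{-2}\int_\sigma v_+.\]
Moreover $\theta(d_x-b)\leq w\leq C(d_x-b)$ on $\sigma$, and $|w(y)-w(y')|\leq C\delta$. We conclude that
\begin{equation}\label{flow}
w(y)\leq\frac C\theta\,w(y'')+C\delta+C_\theta\int_\sigma v_+.
\end{equation}

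\smallskip
\emph{Step 3: removing the logarithm.} We claim that
\begin{equation}\label{claim}
\int_\sigma v_+\leq C_\theta\,\delta.
\end{equation}
In this step all constants may depend on $\theta$. Let $p=\sigma(t)$, $j_1\leq j\leq j_2$ and $\rho=\rho_j$. Let $q=\sigma(t\pm\rho)$, with the upper sign if $t\leq|\sigma|/2$ and the lower sign otherwise. Put
\[B'=B(p,2\rho),\quad\eta=\rho+\delta^{\frac1{n+1}},\quad\Lambda=\Phi'(b(p)),\quad U=\mp\frac\phi\Lambda,\quad\ell=\frac{\phi_{p,\rho}-\phi_{q,\rho}}{2\rho}.\]
We will show that $\nabla U$ is close to $\nabla\ell$.

On $B'$ we have $|\nabla\phi|^2=\Lambda^2-v+O(\rho)$ and $v\geq-C\delta$, so $|\nabla U|\leq1+C\eta$. As $\sigma$ is a gradient line, \eqref{arc} then shows that $U(q)-U(p)=\rho(1+O(\eta))$. These two facts and $d(p,q)\leq\rho$ force $d(p,q)=\rho(1+O(\eta))$. The pointwise bounds for $w_{p,\rho}$ and $w_{q,\rho}$ now give $\ell(q)-\ell(p)=\rho(1+O(\eta))$ as well. Furthermore, for $z\in\{p,q\}$ and $f\in\{U,\ell\}$, Lemma \ref{replace}, \eqref{all} and \eqref{log} give
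\[\sup_{B'}|\nabla f|\leq C,\qquad\fint_{B'}|\nabla^2\phi_{z,\rho}-2g|+\rho\fint_{B'}|\nabla^2f|\leq C\eta.\]
Hence the function
\[F_z=\langle\nabla f,\nabla\phi_{z,\rho}\rangle-2(f-f(z))\]
(compare \cite{CJN, P2}) satisfies $\fint_{B'}|\nabla F_z|\leq C\eta$, and its mean oscillation on $B'$ is at most $C\eta\rho$. For $0<\lambda\leq1$, the $L^1$ bound for $\nabla w_{z,\rho}$ gives $\fint_{B(z,\lambda\rho)}|F_z|\leq C\rho(\lambda+\lambda^{-n}\delta)$. It follows that
\[\Big|\fint_{B'}F_z\Big|\leq C\rho(\lambda+\lambda^{-n}\eta).\]
Choose $\lambda=\eta^{1/(n+1)}$. Since $F_p-F_q=2\rho\langle\nabla f,\nabla\ell\rangle-2(f(q)-f(p))$, we obtain $\fint_{B'}\langle\nabla f,\nabla\ell\rangle=1+O(\eta^{1/(n+1)})$ both for $f=U$ and for $f=\ell$. Expanding the square,
\[\fint_{B'}|\nabla U-\nabla\ell|^2\leq C\eta^{\frac1{n+1}}.\]

We return to \eqref{sum} with $\psi_j=\phi_{p,\rho}\mp\Lambda\ell$. Then $\nabla(\phi-\psi_j)=\mp\Lambda\nabla(U-\ell)+O(\rho)$, and Lemma \ref{replace} gives
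\[\beta_j\leq C\,m(\sigma(t),\rho_j)+C\,m(\sigma(t\pm\rho_j),\rho_j)+C\delta\big(\rho_j+\delta^{\frac1{n+1}}\big)^{\frac1{n+1}}.\]
The last terms add up to at most $C\delta$, because $j_2\leq C\log(1/\delta)$. Integrate in $t$, changing variables in the second term. By \eqref{vbound}, \eqref{sum} and \eqref{all},
\[\int_\sigma v_+\leq C\delta+C\int_0^{|\sigma|}\sum_{j\geq0}m(\sigma(t),\rho_j)\,dt\leq C\delta.\]
This proves \eqref{claim}.

\smallskip
\emph{Step 4: iteration.} For $\rho\leq1$ let $\Theta(\rho)=\rho^{-2}\sup_{B(x,\rho)}w_{x,\rho}$, which is at most $C$ by Lemma \ref{replace}. The difference $w-w_{x,\theta}$ solves $Lu=0$ on $B(x,2\theta)$, and its $L^1$ norm there is at most $C\delta$. By \eqref{interior},
\[\sup_{B(x,\theta)}w\leq\theta^2\Theta(\theta)+C_\theta\delta.\]
Since $y''\in B(x,\theta)$, this together with \eqref{flow} and \eqref{claim} gives $\Theta(1)\leq C\theta\,\Theta(\theta)+C_\theta\delta$, with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\leq\frac12$. As $\delta(x,\cdot)$ is nondecreasing, the same argument applies at every smaller scale with the same $\delta$. Thus $\Theta(\theta^i)\leq\frac12\Theta(\theta^{i+1})+C\delta$ for all $i\geq0$. Since $\Theta$ is bounded, $\Theta(1)\leq C\delta$.
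\end{proof}

\section{\textbf{Proof of Theorem \ref{main}: the pointwise bounds}}\label{point}

\begin{proof}[Proof of Proposition \ref{heat}]
Let $\tilde h_\tau=-\partial_rh_\tau/\Phi'$. By Millson's recursion (see \cite{DM}), $\tilde h_\tau$ is $\pi e^{n\kappa\tau}$ times the heat kernel of the model space of dimension $n+2$. So \eqref{LY} gives
\begin{equation}\label{tilde}
c\,\tau^{-\frac n2-1}e^{-Cr^2/\tau}\leq\tilde h_\tau(r)\leq C\tau^{-\frac n2-1}e^{-cr^2/\tau},\qquad\tau\leq R^2.
\end{equation}
Viewing $h_\tau$ as a function of $\Phi$, the chain rule shows that $(\partial_\tau-\Delta)h_\tau(d_x)=-\tilde h_\tau(d_x)\mu_x$ as distributions. As in \cite{CY}, we differentiate $\int_MH_{t-\tau}(y,z)h_\tau(d_x(z))\,dz$ in $\tau$ and integrate from $0$ to $t$. The gaussian bounds justify the integrations by parts, since the volume and $\mu_x$ grow at most exponentially. The result is
\begin{equation}\label{duhamel}
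H_t(x,y)-h_t(d)=\int_M\int_0^tH_{t-\tau}(y,z)\,\tilde h_\tau(d_x(z))\,d\tau\,d\mu_x(z).
\end{equation}

Suppose that $d\leq\sqrt t$, and keep only $z\in B(x,\sqrt t)$ and $d_x^2/4\leq\tau\leq d_x^2/2$. In this range $H_{t-\tau}(y,z)\geq c/V(x,\sqrt t)$. By \eqref{tilde} and Lemma \ref{mu},
\[H_t(x,y)-h_t(d)\geq\frac c{V(x,\sqrt t)}\int_{B(x,\sqrt t)}d_x^{-n}\,d\mu_x\geq cD(x,\sqrt t).\]

For the upper bound we claim that
\begin{equation}\label{dyadic}
H_t(x,y)-h_t(d)\leq\frac C{V(x,\sqrt t)}\sum_{j\geq0}e^{-c4^j\rho^2/t}\,\delta(x,2^{j+4}\rho).
\end{equation}
If $\delta(x,16\rho)>\delta_0$, the term $j=0$ already dominates $H_t(x,y)$ by \eqref{LY}. Otherwise $V(y,r)\geq cr^n$ for $r\leq\rho$. We insert the gaussian upper bounds in \eqref{duhamel}, split the time integral at $t/2$, and apply
\[\frac{d_x^2}\tau+\frac{d_y^2}{t-\tau}\geq\frac{(d_x+d_y)^2}t\geq\frac{d^2+d_x^2}{2t}\]
to half of the exponent. This bounds the inner integral in \eqref{duhamel} by
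\[Ct^{-n/2}e^{-c(\rho^2+d_x^2)/t}\Big(d_x^{-n}+\frac1t\int_0^t\tau^{-n/2}e^{-cd_y^2/\tau}\,d\tau\Big).\]
Note that $t^{-n/2}\leq C/V(x,\sqrt t)$. Integrate the term $d_x^{-n}$ against $\mu_x$, over $B(x,\rho)$ and over the dyadic annuli around it. By Lemma \ref{mu} the result is bounded by the right side of \eqref{dyadic}; the factors $e^{n\sqrt\kappa2^j\rho}$ are absorbed by the gaussian because $\kappa t\leq1$. Where $d_y\geq\rho/2$ we have $d_x\leq3d_y$, so the second term in the bracket is at most $Cd_y^{-n}\leq Cd_x^{-n}$ and has already been accounted for. Its integral over $B(y,\rho/2)$ is at most
\[Ct^{-1}W_{\mu_x}(y,\rho/2)\leq C\frac{\rho^2}t\,\delta(x,16\rho)\]
by Theorem \ref{key}, and $\rho^2/t$ is again absorbed by the gaussian. This proves \eqref{dyadic}.

Since $\delta(x,\cdot)$ is nondecreasing, the sum in \eqref{dyadic} is at most $C\int_\rho^\infty e^{-cr^2/t}\delta(x,r)\,dr/r$, with a smaller $c$. It remains to note that $V(x,r)\leq(r/\sqrt t)^ne^{nr/\sqrt t}\,V(x,\sqrt t)$ for $r\geq\sqrt t$.
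\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{two} is left. The lower bound follows by restricting \eqref{defk} to $d^2\leq t\leq R^2$. By Proposition \ref{heat}, the times $t\leq R^2$ contribute to $k_s/\gamma_s$ at most
\[C\int_d^\infty D(x,r)\int_0^{r^2}e^{-cr^2/t}\frac{dt}{t^{1+s}}\,\frac{dr}r\leq C\int_d^\infty\frac{D(x,r)}{r^{1+2s}}\,dr.\]
This finishes the proof if $\kappa=0$. If $\kappa>0$, we use $D(x,r)\leq1/V(x,R)$ for $r\geq R$, and $H_t(x,y)\leq\sup_zH_{R^2}(x,z)\leq C/V(x,R)$ for $t\geq R^2$. These two ranges give the last term of \eqref{two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inj}]
Take $\kappa=1$; constants may now depend on $s$. We use a two-sided bound for the laplacian of the distance, as Anderson and Cheeger do in \cite{AC}. The geodesic $\sigma(r)=\exp_x(r\xi)$, $|\xi|=1$, minimizes on $[-\frac12,\frac12]$. Let $d_\pm$ be the distances to its endpoints $\sigma(\pm\frac12)$. As $d_++d_-$ is minimal along $\sigma$, on $[0,\frac14]$ we have $-C\leq-\Delta d_+\leq\Delta d_-\leq C$.

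Let $Y$ be the Jacobi tensor on $(\sigma')^\perp$ with $Y'=(\nabla^2d_-)Y$ and $Y(0)=I$, and let $u=\log\det Y$. Then $u(0)=0$, $|u'|=|\Delta d_-|\leq C$, and $u''\leq n-1$ by the Riccati equation. Hence $\int_0^{1/4}|u''|\leq C$. The Jacobi tensor which vanishes at $0$ and has derivative $I$ there is $Y(r)\int_0^r(Y^TY)^{-1}$. By concavity of $\log\det$,
\[\log\frac{J_x(r,\xi)}{r^{n-1}}\geq u(r)-\frac2r\int_0^ru=\frac1r\int_0^r\tau(r-\tau)u''(\tau)\,d\tau.\]
Thus $1-J_x/J_\kappa\leq Cr^2+\int_0^r\tau|u''|\,d\tau$ for $r\leq\frac14$. Averaging in $\xi$ we get
\[\delta(x,r)\leq1-a(x,r)\leq Cr\quad(r\leq1),\qquad\int_0^1\frac{1-a(x,r)}{r^2}\,dr\leq C.\]
The first bound gives $V(x,r)\geq cr^n$ and $D(x,r)\leq Cr^{1-n}$ for $r\leq1$, so the kernel estimate follows from \eqref{two} and \eqref{model}. The second bound and \eqref{mass2} give $\int_Mk_s\,dy\leq C$ when $s\leq\frac12$. The function $K_{s,1}(d_x)-c_{n,s}d_x^{-n-2s}\mathbf 1_{B(x,1)}$ also has $L^1$ norm at most $C$, and \eqref{pure} follows.

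For the last assertion fix a smooth convex function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi'=1$ on $[1,\infty)$. Let $\Sigma$ be the plane with the metric
\[dr^2+\big(r-\lambda\epsilon^2\chi(r/\epsilon)\big)^2d\vartheta^2,\]
where $\lambda>0$ is small and fixed and $\epsilon\to0$. Its curvature lies in $[0,C\lambda/\epsilon]$, vanishes for $r\geq\epsilon$, and has integral $2\pi\lambda\epsilon$. By the Gauss-Bonnet theorem there are no geodesic loops. Since $\nabla^2r^2\geq g$, a geodesic spends time at most $3\epsilon$ in $\{r\leq\epsilon\}$, so the integral of the curvature along it is at most $C\lambda\leq1$. By Lyapunov's inequality there are no conjugate points within distance $4$. Thus $M=\Sigma\times\mathbb{R}^{n-2}$ has $\Ric\geq0$ and injectivity radius at least $1$.

Apply Theorem \ref{main} to $M$ with $\kappa=0$. At the origin $o$ we have $\delta(o,2\epsilon)\geq c\epsilon$, so $k_s(o,y)\geq c\epsilon^{1-n-2s}$ for $y\in B(o,2\epsilon)\setminus\{o\}$. At $d(o,y)=\epsilon$ the relative error in the kernel is therefore at least $c\epsilon$. Finally let $0\leq f\leq1$ be smooth, supported in $B(o,2\epsilon)\setminus\{o\}$, and equal to one on half of that ball. The error in \eqref{pure} at $o$ has absolute value $\int fk_s(o,\cdot)\geq c\epsilon^{1-2s}$, which is unbounded when $s>\frac12$.
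\end{proof}

\begin{remark}[Negative powers]
Let $\Ric\geq0$ and $0<s<n/2$. Integrating Proposition \ref{heat} against $t^{s-1}dt/\Gamma(s)$ shows that the kernel of $(-\Delta_g)^{-s}$ exceeds the euclidean Riesz kernel at distance $d$ by an amount comparable to $\Gamma(s)^{-1}\int_d^\infty D(x,r)r^{2s-1}dr$. The two are finite or infinite together. In particular, for $n\geq3$ the minimal Green function satisfies
\[G(x,y)-\frac{d(x,y)^{2-n}}{n(n-2)\omega_n}\asymp\int_{d(x,y)}^\infty\Big(\frac1{V(x,r)}-\frac1{\omega_nr^n}\Big)r\,dr.\]
So the estimate $G\asymp\int_d^\infty r\,dr/V(x,r)$ of \cite{LY} remains true after subtracting from each side its euclidean value.
\end{remark}

\begin{remark}[Scope]
For $\kappa>0$ the last term in \eqref{two} cannot be omitted. On a closed manifold of constant curvature $-\kappa$ and injectivity radius larger than $R$, the integrals in \eqref{two} vanish, while $k_s>0$ by the method of images. We make no sharp pointwise claim for $d(x,y)>R$, and we do not treat manifolds with boundary, for which \cite{ACM} indicates an interior representation.
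\end{remark}

\end{document}
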